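\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Boundary estimates for linearized Monge-Amp\`ere equations]{An elementary proof of the boundary H\"older gradient estimates for the linearized Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the boundary H\"older gradient estimates of Le and Savin for the linearized Monge-Amp\`ere equations. It uses neither Savin's Localization Theorem nor the Harnack inequality of Caffarelli and Guti\'errez. The only results quoted are John's lemma and the Aleksandrov-Bakelman-Pucci estimate.
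\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the boundary behavior of solutions to the linearized Monge-Amp\`ere equation
$$L_uv:=\sum_{i,j=1}^nU^{ij}v_{ij}=g,$$
where $U=(U^{ij})$ is the cofactor matrix of the Hessian of a convex function $u$ with
$$0<\lambda\le\det D^2u\le\Lambda.$$
These bounds control only the product of the eigenvalues of $U$, so $L_u$ may be both degenerate and singular. Since the columns of $U$ have zero divergence, $L_u$ is in divergence and nondivergence form at the same time.

Caffarelli and Guti\'errez \cite{CG} proved the interior Harnack inequality for $L_u$. In \cite{LS}, Le and Savin obtained the counterpart of Krylov's boundary estimate \cite{K}: if $u$ separates quadratically from its tangent planes on the boundary, then a solution that vanishes on a part of the boundary has a H\"older continuous normal derivative there. They were motivated by a fourth order variational problem \cite{LS2}. The estimate was later used to treat right hand sides in $L^p$; see \cite{LS3,LN} and the book \cite{L2}.

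The proof in \cite{LS} rests on two deep theorems. One is the weak Harnack inequality of \cite{CG}, which requires the covering theory of sections. The other is Savin's Localization Theorem \cite{S,S2}, which describes the boundary sections of $u$ and is proved by compactness and an induction on the number of degenerate directions. We know of no earlier proof that avoids either of them. The Localization Theorem also underlies other boundary estimates for $L_u$, such as those in \cite{L1,CGLWZ}.

Here we prove the main theorem of \cite{LS} without these two results; see Theorem \ref{main}. We derive it from a pointwise statement, Theorem \ref{point}, which requires quadratic separation at a single boundary point.

To describe the argument, let $S_h=\{u<h\}$ be a section at the boundary point $0$, and let $m_h$ be its height in the normal direction $x_n$. The hard part of the Localization Theorem is the bound $m_h\ge ch^{1/2}$. We show that it suffices to know that the slope $\sigma_h=h/m_h$ decays geometrically from one scale to the next, and this follows from one barrier and a volume count. We then iterate the inequality
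$$|v-px_n|+|x|^2\le\omega\Big(x_n+\eps\frac{u}{\sigma_h}\Big)\quad\text{in }S_h,$$
decreasing $\omega$ at each step. The term $|x|^2$ absorbs the right hand side, and the term with $u$ absorbs the curvature of the boundary. Thus the distance functions, the class of rescaled potentials and the Hopf type subsolution of \cite{LS} are not needed. In place of the weak Harnack inequality we use one integration by parts, followed by the Aleksandrov-Bakelman-Pucci (ABP) estimate.

Several ingredients are known, and we include their short proofs. The volume bounds in Lemma \ref{ell} are due to Trudinger and Wang \cite{TW}, and we adapt the proof in \cite[Proposition 3.1]{S}. That proof also contains the preliminary bound $m_h\ge ch^{n/(n+1)}$, of which Lemma \ref{slope} is a scale invariant version. The barrier in Lemma \ref{bar} is an affine invariant form of those in \cite{S} and \cite[Lemma 6.2]{LS}. For growth estimates like Lemma \ref{growth}, compare \cite{LS2,L2}. Lemma \ref{meas} is based on Moser's logarithmic estimate \cite{Mo}. Such estimates have been combined with Poincar\'e inequalities in the interior theory of $L_u$ by Maldonado \cite{Ma} and, under bounds on the derivatives of $\det D^2u$, by Rakshit and Wu \cite{RW}. The use of the ABP estimate on a set of small measure goes back to Krylov and Safonov \cite{KS}. Removing a small additive error by passing to a smaller scale is in the spirit of De Silva and Savin \cite{DS}. Our contribution is the iteration in Proposition \ref{iter}, which makes these elementary facts sufficient.

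Section \ref{results} contains the statements, and Section \ref{tools} recalls the two classical tools. We study the boundary sections in Section \ref{sections} and prove the iteration step in Section \ref{improve}. Theorems \ref{point} and \ref{main} are proved in Section \ref{proofs}.

\section{Statement of the main results}\label{results}

Let $n\ge2$ and $0<\rho<1$. We consider an open convex set $\Omega\subset\R^n$ with
\begin{equation}\label{dom}
B_\rho(\rho e_n)\subset\Omega\subset\{x_n\ge0\}\cap B_{1/\rho},
\end{equation}
and a convex function $u\in C(\overline\Omega)\cap C^2(\Omega)$ with
\begin{equation}\label{det}
0<\lambda\le\det D^2u\le\Lambda\quad\text{in }\Omega.
\end{equation}
We write $U=(\det D^2u)(D^2u)^{-1}$ and sum over repeated indices.

Suppose that $\Omega$ has an interior tangent ball at $x_0\in\p\Omega$, and let $\nu=\nu_{x_0}$ be the outer unit normal. We say that $u$ \emph{separates quadratically at $x_0$} if
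\begin{equation}\label{sep}
\rho|x-x_0|^2\le u(x)-u(x_0)-\nabla u(x_0)\cdot(x-x_0)\le\rho^{-1}|x-x_0|^2\quad\text{for all }x\in\p\Omega.
\end{equation}
As in \cite{LS}, $\nabla u(x_0)$ denotes a subgradient of $u$ at $x_0$ such that $\nabla u(x_0)-a\nu$ is not a subgradient at $x_0$ for any $a>0$.

Solutions, subsolutions and supersolutions of $L_u$ are taken in $W^{2,n}_{\rm loc}$, which includes the classical ones. They are continuous up to the boundary wherever boundary values are mentioned. Positive constants that depend only on $n,\rho,\lambda,\Lambda$ are called \emph{universal} and are denoted by $c$, $C$.

The following is \cite[Theorem 2.1]{LS}.

\begin{thm}[Le-Savin]\label{main}
Assume \eqref{dom} and \eqref{det}. Assume also that at every point of $\p\Omega\cap B_\rho$ the set $\Omega$ has an interior tangent ball of radius $\rho$ and $u$ separates quadratically. Let $v\in C(\overline\Omega\cap B_\rho)$ solve
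$$L_uv=g\quad\text{in }\Omega\cap B_\rho,\qquad v=0\quad\text{on }\p\Omega\cap B_\rho,$$
and put $N:=\|v\|_{L^\infty(\Omega\cap B_\rho)}+\|g/\tr U\|_{L^\infty(\Omega\cap B_\rho)}$. Then
$$\|v_\nu\|_{C^{0,\alpha}(\p\Omega\cap B_{\rho/2})}\le CN$$
and
$$\sup_{\overline\Omega\cap B_r}|v+v_\nu(0)x_n|\le CNr^{1+\alpha}\quad\text{for }r\le\rho/2,$$
with $\alpha\in(0,1)$ and $C$ universal.
\end{thm}

We obtain it by applying the next theorem at each boundary point.

\begin{thm}\label{point}
Assume \eqref{dom} and \eqref{det}, and that $u$ separates quadratically at $0$. Let $v\in C(\overline\Omega\cap B_\rho)$ satisfy
$$|L_uv|\le\tr U,\quad|v|\le1\quad\text{in }\Omega\cap B_\rho,\qquad|v|\le|x|^2\quad\text{on }\p\Omega\cap B_\rho.$$
Then there is a number $p$ such that $|p|\le C$ and
$$|v(x)-px_n|\le C|x|^{1+\alpha}\quad\text{in }\overline\Omega\cap B_\rho,$$
with $\alpha\in(0,1)$ and $C$ universal.
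\end{thm}

The global boundary estimate \cite[Theorem 2.4]{LS} is deduced there from Theorem \ref{main} and the maximum principle, so it becomes elementary as well. We do not reprove the global $C^{1,\alpha}$ estimate \cite[Theorem 2.5]{LS}, which needs interior regularity theory and a further assumption on $\det D^2u$.

\section{John's Lemma and the ABP Estimate}\label{tools}

We recall the two results on which the proof depends.

\begin{thm}[John \cite{J}]\label{john}
For each bounded open convex set $S\ne\emptyset$ in $\R^n$ there are a point $y$ and a norm $\|\cdot\|$, induced by an inner product, such that
$$\{x:\|x-y\|<1\}\subset S\subset\{x:\|x-y\|\le n\}.$$
\end{thm}

\begin{thm}[ABP estimate]\label{abp}
Assume \eqref{det}, and let $D\subset\Omega$ be an open set contained in an ellipsoid $E$. Let $z\in C(\overline D)\cap W^{2,n}_{\rm loc}(D)$ satisfy $z\le0$ on $\p D$ and $L_uz\ge-K$ in $D$, where $K\ge0$ is a constant. Then
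$$z\le C(n,\lambda)\,K\,|E|^{1/n}\,|\{z>0\}|^{1/n}\quad\text{in }D.$$
\end{thm}

This is \cite[Theorem 9.1 and Lemma 9.3]{GT}, applied on the components of $\{z>0\}$ after a linear change of variables of determinant one that turns $E$ into a ball. Only the bound $\det U\ge\lambda^{n-1}$ enters the constant. The case $K=0$ is the maximum principle.

\section{Boundary sections and their main properties}\label{sections}

In this section and the next, $u$ and $\Omega$ are as in Theorem \ref{point}. We subtract an affine function so that $u(0)=0$ and $\nabla u(0)=0$. Then $u\ge0$, and
\begin{equation}\label{tangent}
\text{for each $a>0$ we have $u<ax_n$ at some point of $\Omega$.}
\end{equation}
Boundary points lie outside $B_\rho(\rho e_n)$, so they satisfy $2\rho x_n\le|x|^2$. Hence
\begin{equation}\label{bdry}
\rho|x|^2\le u\le\rho^{-1}|x|^2,\qquad0\le x_n\le Cu\qquad\text{on }\p\Omega.
\end{equation}
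By convexity, $u<H:=2\rho^{-3}$ in $\overline\Omega$. For $\xi\in\R^{n-1}$ with $|\xi|<\rho$, let $\xi^*=(\xi,\xi_n^*)\in\p\Omega$ be the lowest point of $\overline\Omega$ above $\xi$. By \eqref{dom} and \eqref{bdry},
\begin{equation}\label{lift}
0\le\xi_n^*\le|\xi|^2/\rho,\qquad u(\xi^*)\le C|\xi|^2.
\end{equation}

We write $x=(x',x_n)$, and for $0<h\le H$ we define
$$S_h:=\{x\in\Omega:u(x)<h\},\qquad m_h:=\sup_{S_h}x_n,\qquad\sigma_h:=h/m_h.$$
The set $S_h$ is open and convex, its closure is $\{x\in\overline\Omega:u\le h\}$, and $u=h$ on $\p S_h\setminus\p\Omega$. We have $S_H=\Omega$ and $\sigma_H\le C$. Convexity gives
\begin{equation}\label{dil}
\theta\,\overline S_h\subset\overline S_{\theta h},\qquad m_{\theta h}\ge\theta m_h\qquad\text{for }0<\theta\le1.
\end{equation}
In particular $\sigma_h\le\sigma_H\le C$.

First we attach a quadratic form to each section.

\begin{lem}\label{ell}
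For each $h\le H$ there is a positive definite quadratic form $q=q_h$ such that
$$q\le u\quad\text{on }\p S_h,\qquad c\le\det D^2q\le C.$$
The ellipsoid $E_h:=\{q\le h\}$ contains $S_h$, and
$$ch^{n/2}\le|S_h|\le|E_h|\le Ch^{n/2},\qquad m_h\le Ch^{1/2}.$$
\end{lem}

\begin{proof}
Take $y$ and $\|\cdot\|$ from Theorem \ref{john} for $S_h$. Since $0\in\overline S_h$, we have $\|x\|\le2n$ on $\overline S_h$. By \eqref{dil}, $(h/H)\rho e_n\in\overline S_h$, so $\|e_n\|\le C/h$. If $|\xi|=ch^{1/2}$ with $c$ small, then \eqref{lift} gives $\xi^*\in\overline S_h$ and $\|(\xi,0)\|\le2n+\xi_n^*\|e_n\|\le C$. Therefore
\begin{equation}\label{norm}
\|x\|\le C\big(h^{-1/2}|x'|+h^{-1}|x_n|\big)\quad\text{for all }x\in\R^n.
\end{equation}
On $\p S_h\cap\p\Omega$ we have $u\le h$, so \eqref{bdry} and \eqref{norm} give $\|x\|^2\le Cu/h$. The same bound holds on the rest of $\p S_h$, where $u=h$. Thus, for a small universal $c_0$,
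$$q:=c_0h\|x\|^2\le u/2\quad\text{on }\p S_h.$$
It follows that $S_h\subset E_h$, and $|E_h|\le c_0^{-n/2}|S_h|$. Since $\det D^2q=(2h)^n|B_1|^2/|E_h|^2$, the volume bounds will follow from the bounds on $\det D^2q$.

The function $u-h\|x-y\|^2$ is nonnegative at $y$ and nonpositive where $\|x-y\|=1$. So it has an interior local maximum, at which $D^2u\le c_0^{-1}D^2q$. This gives $\det D^2q\ge c_0^n\lambda$.

Next, by \eqref{bdry} we can choose $a>0$ so small that $ax_n\le u/2$ on $\p S_h$. Then $u-q-ax_n\ge0$ on $\p S_h$. By \eqref{tangent} and convexity, $u<ax_n$ along a segment in $\Omega$ that ends at $0$, hence somewhere in $S_h$. So $u-q-ax_n$ has a minimum in $S_h$, at which $D^2q\le D^2u$. This gives $\det D^2q\le\Lambda$.

Finally, by \eqref{norm}, $E_h$ contains the disc $\{|x'|\le ch^{1/2},\,x_n=0\}$. It also contains a point of height $m_h$. Hence $ch^{(n-1)/2}m_h\le|E_h|\le Ch^{n/2}$.
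\end{proof}

Let $\eta$ be linear coordinates in which $E_h$ is the closed unit ball. As $E_h$ contains a point of height $m_h$,
\begin{equation}\label{coord}
q=h|\eta|^2,\qquad x_n/m_h=b\cdot\eta\quad\text{for some vector $b$ with }|b|\ge1.
\end{equation}

\begin{lem}[Barrier]\label{bar}
Let $h\le H$. If $L_us\ge0$ in $S_h$ and $s\le u$ on $\p S_h$, then
$$s\le C_1(u+\sigma_hx_n)\quad\text{in }\overline S_h,$$
with $C_1\ge1$ universal.
\end{lem}

\begin{proof}
Put $t:=x_n/m_h$ and $\psi:=q+Mh(t^2-t)$. By \eqref{coord} and Lemma \ref{ell}, for $M$ large and universal,
$$\det D^2\psi=(1+M|b|^2)\det D^2q\ge2^n\Lambda.$$
Since $\psi$ is convex, the arithmetic-geometric mean inequality gives
$$L_u\psi\ge n(\det U\det D^2\psi)^{1/n}\ge2n\det D^2u=2L_uu.$$
On $\p S_h$ we have $0\le t\le1$, so $\psi\le q\le u$. Thus $s+\psi-2u$ is a subsolution which is nonpositive on $\p S_h$. By the maximum principle,
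$$s\le2u-\psi\le2u+Mht=2u+M\sigma_hx_n.\qedhere$$
\end{proof}

The next lemma takes the place of the Localization Theorem. From now on $\beta:=1/(n+1)$.

\begin{lem}[Decay of slopes]\label{slope}
If $h\le H$ and $0<\theta\le1$, then $\sigma_{\theta h}\le C\theta^\beta\sigma_h$. In particular, $\sigma_h\le Ch^\beta$.
\end{lem}

\begin{proof}
Let $\mu:=m_{\theta h}/m_h$, so that $\mu\ge\theta$ by \eqref{dil}. Lemma \ref{bar} with $s=q_h$ gives
$$q_h\le C_1(\theta h+\mu h)\le2C_1\mu h\quad\text{in }S_{\theta h}.$$
In the coordinates \eqref{coord}, $S_{\theta h}$ therefore lies in a ball of radius $C\mu^{1/2}$. It also lies in the slab $\{0\le b\cdot\eta\le\mu\}$, whose width is at most $\mu$. Hence
$$c\theta^{n/2}\le|S_{\theta h}|/|E_h|\le C\mu^{(n+1)/2}.$$
So $\mu\ge c\theta^{1-\beta}$, and $\sigma_{\theta h}/\sigma_h=\theta/\mu\le C\theta^\beta$. The last assertion follows by comparing $\sigma_h$ with $\sigma_H$.
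\end{proof}

To pass between sections and balls we need only a rough growth estimate.

\begin{lem}\label{growth}
In $\overline\Omega$ we have $c|x|^4\le u(x)\le C|x|^{1+\beta}$.
\end{lem}

\begin{proof}
Lemma \ref{bar} with $h=H$ and $s=\rho|x|^2$ gives $|x|^2\le C(u+x_n)$ in $\overline\Omega$. Since $h=\sigma_hm_h\le Cm_h$, we get
\begin{equation}\label{diam}
|x|^2\le Cm_h\le Ch^{1/2}\quad\text{in }\overline S_h,
\end{equation}
and the lower bound follows.

Let $h$ be small, so that $\sigma:=\sigma_h$ is small, and let $y\in\overline S_h$ have height $m_h$. By \eqref{lift} and \eqref{diam}, the boundary point $z:=(-\sigma y')^*$ satisfies $u(z)\le C\sigma^2m_h=C\sigma h$. The point $(z+\sigma y)/(1+\sigma)$ lies on the $x_n$-axis at height at least $h/2$, and $u\le C\sigma h\le Ch^{1+\beta}$ there. As $u$ is nondecreasing along this axis, we conclude that $u(te_n)\le Ct^{1+\beta}$ for $0\le t\le c$.

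Now let $x\in\overline\Omega$ be close to $0$ and put $P:=2|x|e_n$. The point $2x-P$ has nonpositive height, so it is not in $\Omega$. Hence $x$ lies on a segment joining $P$ to a point $Q\in\p\Omega$ with $|Q|\le4|x|$, and
$$u(x)\le\max\{u(P),u(Q)\}\le C|x|^{1+\beta}.$$
Away from $0$ the upper bound follows from $u<H$.
\end{proof}

\section{A measure estimate and the improvement of oscillation}\label{improve}

The divergence structure of $L_u$ is used only in the following lemma.

\begin{lem}[Measure estimate]\label{meas}
For each $\kappa\in(0,1)$ there is $\delta\in(0,1)$, depending only on $\kappa$ and the universal constants, with the following property. If $h\le H$, $M>0$, and $w>0$ satisfies $L_uw\le0$ in $S_h$, then
$$|\{w\ge M\}|\ge\kappa|S_h|\quad\text{implies}\quad|\{w\le\delta M\}|\le\kappa|S_h|.$$
\end{lem}

\begin{proof}
We pass to the coordinates \eqref{coord} and divide $u$ by $h$, keeping the same letters. This multiplies $L_uw$ by a positive constant. By Lemma \ref{ell}, the section becomes a convex set $S\subset B_1$ with
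$$|S|\ge c,\qquad0\le u\le1\quad\text{and}\quad\det D^2u\ge c\quad\text{in }S.$$
The sets $K_d:=\{x\in S:\dist(x,\p S)>d\}$ are convex. Their perimeters are at most that of $B_1$, so $|S\setminus K_d|\le Cd$. Fix $d=c\kappa$ such that $K:=K_{2d}$ satisfies $|S\setminus K|\le\kappa|S|/2$. Below, $C_\kappa$ denotes constants that depend also on $\kappa$.

By convexity, $|\nabla u|\le1/d$ in $K_d$, and the map $x+\nabla u(x)$ is injective. Expanding its Jacobian $\det(I+D^2u)$ in the eigenvalues of $D^2u$, we see that it dominates both $\Delta u$ and $\tr U$. Hence
\begin{equation}\label{L1}
\int_{K_d}(\Delta u+\tr U)\le2|B_{1+1/d}|\le C_\kappa.
\end{equation}

The function $\varphi:=\log w$ satisfies $U^{ij}\varphi_i\varphi_j\le-L_u\varphi$. Let $\zeta$ be a Lipschitz function with $\zeta=1$ in $K$, $\zeta=0$ outside $K_d$ and $|\nabla\zeta|\le1/d$. The identity $\p_iU^{ij}=0$ holds in the sense of distributions, as one sees by mollifying $u$. Thus
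$$\int\zeta^2U^{ij}\varphi_i\varphi_j\le-\int\zeta^2U^{ij}\varphi_{ij}=2\int\zeta\,U^{ij}\zeta_i\varphi_j.$$
By the Cauchy-Schwarz inequality and \eqref{L1},
$$\int_KU^{ij}\varphi_i\varphi_j\le4\int U^{ij}\zeta_i\zeta_j\le C_\kappa.$$
The eigenvalues of $U$ are at least $c/\Delta u$, so
$$\int_K|\nabla\varphi|\le C\Big(\int_K\Delta u\Big)^{1/2}\Big(\int_KU^{ij}\varphi_i\varphi_j\Big)^{1/2}\le C_\kappa.$$
Integrating along segments in the convex set $K\subset B_1$, and using the symmetry in $x$ and $y$, we obtain
\begin{align*}
\int_K\int_K|\varphi(x)-\varphi(y)|\,dx\,dy&\le4\int_{1/2}^1\int_K\int_K|\nabla\varphi(tx+(1-t)y)|\,dx\,dy\,dt\\
&\le2^{n+1}|K|\int_K|\nabla\varphi|\le C_\kappa.
\end{align*}
If both $\{w\ge M\}$ and $\{w\le\delta M\}$ have measure at least $\kappa|S|$, then each meets $K$ in measure at least $\kappa|S|/2$. The left hand side is then at least $c\kappa^2\log(1/\delta)$, which is impossible for $\delta$ small.
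\end{proof}

We now fix two universal constants. By Lemmas \ref{slope} and \ref{growth} and by \eqref{bdry}, there is $h_0\le H$ such that
\begin{equation}\label{h0}
\overline S_h\subset B_\rho\quad\text{and}\quad\sigma_hx_n\le u\ \text{ on }\p S_h,\qquad\text{for all }h\le h_0.
\end{equation}
Here we also used that $\sigma_hx_n\le h=u$ on $\p S_h\setminus\p\Omega$. By Lemma \ref{slope}, there is $\theta\le1/2$ such that
\begin{equation}\label{theta}
6C_1\sigma_{\theta h}\le\sigma_h\quad\text{for all }h\le H.
\end{equation}

\begin{prop}\label{iter}
There is a universal $\eps\in(0,1)$ with the following property. Let $h\le h_0$ and $|L_uv|\le\tr U$ in $S_h$. Suppose that, for some $p\in\R$ and $\omega>0$,
\begin{equation}\label{ind}
|v-px_n|+|x|^2\le\omega\Big(x_n+\eps\frac u{\sigma_h}\Big)\quad\text{in }\overline S_h.
\end{equation}
Then \eqref{ind} also holds with $(h,p,\omega)$ replaced by $(\theta h,p',\omega')$, where
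$$\omega'=(1-\eps/4)\,\omega,\qquad|p'-p|=\omega-\omega'.$$
\end{prop}

\begin{proof}
Let $\kappa\le2^{-n-1}$ be a universal constant, to be chosen in Step 2. Take $\delta$ from Lemma \ref{meas} and set $\eps:=\delta/16$. After subtracting $px_n$ from $v$, we may assume that $p=0$. We write $m=m_h$, $\sigma=\sigma_h$ and $\sigma'=\sigma_{\theta h}$.

\smallskip
\emph{Step 1: one of the two bounds improves outside a small set.} Consider the concave function
$$W:=\omega x_n+\eps\omega m-|x|^2.$$
Since $u/\sigma<m$ in $S_h$, \eqref{ind} gives $W>|v|$ there. Also $L_uW=-2\tr U$. So $W-v$ and $W+v$ are positive supersolutions in $S_h$.

Let $y\in\overline S_h$ have height $m$. Then $y/2\in\overline S_h$, and
$$W(y/2)\ge\tfrac14W(y)+\tfrac14\omega m\ge\tfrac14\omega m.$$
By concavity, $W\ge\omega m/8$ on the set $\frac12(y/2+S_h)\subset S_h$, which has measure $2^{-n}|S_h|$. Replacing $v$ by $-v$ if necessary, we may assume that $v\le0$ on at least half of this set. Lemma \ref{meas}, with $w:=W-v$ and $M=\omega m/8$, gives
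$$|\{w\le2\eps\omega m\}|\le\kappa|S_h|.$$
Now define
$$s:=\frac\sigma{\eps\omega}\Big(v+|x|^2-(1-\eps)\omega x_n\Big)=\sigma\Big(x_n+m-\frac w{\eps\omega}\Big).$$
Using \eqref{ind} in the first expression, and $x_n\le m$ in the second, we find
\begin{equation}\label{s}
L_us\ge0,\qquad s\le\sigma x_n+u\ \text{ in }\overline S_h,\qquad|\{s>0\}|\le\kappa|S_h|.
\end{equation}

\smallskip
\emph{Step 2: the error is uniformly small.} By \eqref{s} and \eqref{h0}, the function $z:=s-2u$ is nonpositive on $\p S_h$. Moreover $L_uz\ge-2n\Lambda$ and $\{z>0\}\subset\{s>0\}$. Theorem \ref{abp} and Lemma \ref{ell} give
$$z\le C|E_h|^{1/n}(\kappa|S_h|)^{1/n}\le C_2\kappa^{1/n}h,$$
where $C_2$ does not depend on $\kappa$. We choose $\kappa$ so that $C_2\kappa^{1/n}\le\theta$. Then
\begin{equation}\label{small}
s\le2u+\theta h\quad\text{in }\overline S_h.
\end{equation}

\smallskip
\emph{Step 3: the error is absorbed in $S_{\theta h}$.} At a point of $\p S_{\theta h}$, either $u=\theta h$ and we use \eqref{small}, or the point lies in $\p\Omega\cap\p S_h$, where $z\le0$. In both cases $s\le3u$. Lemma \ref{bar} in $S_{\theta h}$ and \eqref{theta} give
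$$s\le3C_1(u+\sigma'x_n)\le\frac\sigma2\Big(x_n+\frac u{\sigma'}\Big)\quad\text{in }\overline S_{\theta h}.$$
By the definition of $s$, this is the first of the two inequalities
$$v+|x|^2\le\Big(1-\frac\eps2\Big)\omega x_n+\frac{\eps\omega}2\,\frac u{\sigma'},\qquad-v+|x|^2\le\omega x_n+\frac{\eps\omega}2\,\frac u{\sigma'}.$$
The second follows from \eqref{ind}, since $\sigma\ge2\sigma'$. As $\omega/2\le\omega'$, together they give the conclusion with $p'=-\eps\omega/4$.
\end{proof}

\section{Proofs of Theorems \ref{point} and \ref{main}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{point}]
By \eqref{h0}, $v$ is defined in $\overline S_{h_0}$. The functions $\pm v+|x|^2$ are subsolutions in $S_{h_0}$. They are at most $2u/\rho$ on $\p S_{h_0}\cap\p\Omega$, and at most $2=2u/h_0$ on the rest of $\p S_{h_0}$. Lemma \ref{bar} gives
$$|v|+|x|^2\le C(u+\sigma_{h_0}x_n)\quad\text{in }\overline S_{h_0}.$$
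Since $\sigma_{h_0}\le C$, inequality \eqref{ind} holds for $h_0$, $p_0=0$ and a universal $\omega_0$.

Define $\gamma\in(0,1)$ by $\theta^\gamma=1-\eps/4$. By Proposition \ref{iter} and induction, \eqref{ind} holds for triples $(h_k,p_k,\omega_k)$ with
$$h_k=\theta^kh_0,\qquad\omega_k=\theta^{k\gamma}\omega_0,\qquad|p_{k+1}-p_k|=\omega_k-\omega_{k+1}.$$
Thus $p_k$ converges to a limit $p$, and $|p-p_k|\le\omega_k$. In particular $|p|\le\omega_0$. Using $1/\sigma_h=m_h/h\le C/h$ and Lemma \ref{growth}, we obtain
\begin{equation}\label{final}
|v-px_n|\le\omega_k\Big(2x_n+\frac u{\sigma_{h_k}}\Big)\le Ch_k^\gamma\Big(|x|+\frac{|x|^{1+\beta}}{h_k}\Big)\quad\text{in }\overline S_{h_k}.
\end{equation}
Let $x\in\overline\Omega$ and $0<|x|\le c$. For $c$ small, Lemma \ref{growth} gives $u(x)\le|x|^\beta\le h_0$. Choose $k$ with $\theta h_k<|x|^\beta\le h_k$. Then $x\in\overline S_{h_k}$, and \eqref{final} yields
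$$|v(x)-px_n|\le C|x|^{1+\beta\gamma}.$$
For $|x|>c$ this follows from $|v|\le1$ and $|p|\le C$. So the theorem holds with $\alpha=\beta\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By linearity we may assume that $N\le1$. Let $z\in\Gamma:=\p\Omega\cap B_{\rho/2}$. After a rigid motion that takes $z$ to $0$ and $\nu_z$ to $-e_n$, the hypotheses of Theorem \ref{point} hold with $\rho/2$ in place of $\rho$. Hence there is a vector $P_z$, parallel to $\nu_z$, such that $|P_z|\le C$ and
\begin{equation}\label{exp}
|v(x)-P_z\cdot(x-z)|\le C|x-z|^{1+\alpha}\quad\text{in }\overline\Omega\cap B_{\rho/2}(z).
\end{equation}
In particular $v_\nu(z)$ exists, $P_z=v_\nu(z)\nu_z$ and $|v_\nu(z)|\le C$. For $z=0$, \eqref{exp} is the second estimate of the theorem.

It remains to compare $v_\nu(y)$ and $v_\nu(z)$ for $y,z\in\Gamma$ with $0<r:=|y-z|\le\rho/8$. The ball $B_r(z-r\nu_z)$ lies in $\Omega$, within distance $3r$ of both points. On this ball the affine functions in \eqref{exp} for $y$ and $z$ differ by at most $Cr^{1+\alpha}$. Therefore $|P_y-P_z|\le Cr^\alpha$.

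The ball $B_\rho(z-\rho\nu_z)\subset\Omega$ lies in the half-space $\{(x-y)\cdot\nu_y\le0\}$, which means that
$$\rho(1-\nu_y\cdot\nu_z)\le(y-z)\cdot\nu_y.$$
Adding the same inequality with $y$ and $z$ exchanged gives $\rho|\nu_y-\nu_z|^2\le(y-z)\cdot(\nu_y-\nu_z)$, so $|\nu_y-\nu_z|\le r/\rho$. We conclude that
$$|v_\nu(y)-v_\nu(z)|=|P_y\cdot\nu_y-P_z\cdot\nu_z|\le Cr^\alpha.\qedhere$$
\end{proof}

\begin{rem}
Le and Savin note in \cite[Remark 2.2]{LS} that their argument extends to operators $\tr(AD^2v)$ with $A$ comparable to $U$. These need not be in divergence form, and for them we do not claim a proof without the weak Harnack inequality. We only sketch why the Localization Theorem is still unnecessary.

With $\tr A$ in place of $\tr U$, the only step to change is the derivation of \eqref{small}. By \eqref{s}, this inequality is automatic where $\sigma x_n-u\le\theta h$. By \eqref{h0}, the set $\Sigma:=\{u<\sigma x_n\}$ is contained in $S_h$, and it is a section of $u$ with an interior center and height at most $h$. In Step 1, take $y$ to be a highest point of $\overline S_{\theta h}$; it belongs to $\Sigma$ by \eqref{theta}. One then gets $w\ge\theta\omega m/8$ on a subset of $\Sigma$ of measure $2^{-n-1}|\Sigma|$. The interior weak Harnack inequality, applied along a chain of sections as in \cite{LS}, gives $w\ge c\omega m$ where $\sigma x_n-u\ge\theta h$. So $s\le0$ there if $2\eps\le c$.
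\end{rem}

\end{document}
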